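\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathcal P}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\1{\mathbf 1}

\begin{document}
\title{A Schur-type addition theorem for prime constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$ there is an $h>0$ such that any $k$-coloring of the
primes $p$ with $p+h$ prime has infinitely many monochromatic
solutions of $p_1+p_2=p_3+1$. More generally, every linear system of
finite complexity without local obstructions can be solved in primes
that all begin the same constellation of consecutive primes.
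\end{abstract}
\maketitle

\section{Introduction}

In \cite{LP}, Li and Pan obtained an analogue of Schur's theorem for
the set $\P$ of primes:

\medskip
{\it Every finite coloring of $\P$ admits a monochromatic solution of
$p_1+p_2=p_3+1$.}

\medskip\noindent
They conjectured that there are also long monochromatic progressions
of difference $p_0-1$, with $p_0$ a prime of the same color. L\^e
\cite{Le} proved this, and in fact extended all of Rado's theorem to
$\P-1$. He used the theorem of Green, Tao and Ziegler
\cite{GT2,GT3,GTZ} on prime values of affine forms
$\psi_1,\ldots,\psi_t$ of {\it finite complexity}, meaning that their
linear parts are non-zero and pairwise non-proportional.

This condition excludes $n$ and $n+h$. For such forms we have instead
the theorems of Zhang \cite{Zhang} and of Maynard and Tao
\cite{Maynard,Polymath} on bounded gaps. Pintz \cite{Pintz} showed
that, for suitable sets $H$ of any given size, the integers $n$ with
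$n+H\subseteq\P$ contain arbitrarily long progressions. His argument
depends on translation invariance, which Schur's equation lacks.
Without translation invariance, Matom\"aki and Shao \cite{MS} wrote
every large odd number as a sum of three primes, each followed by a
bounded gap. Bienvenu, Shao and Ter\"av\"ainen \cite{BST} treated all
systems of finite complexity, finding $n$ such that each set
$\psi_j(n)+H$ contains several primes. In these results the gaps may
change from one variable to another, so they do not solve the equation
in the primes $p$ with $p+h$ prime for any single $h$.

We shall show that one constellation can serve for all the variables.
For $H=\{0=h_0<h_1<\cdots<h_m\}$, put
$$
\P_H=\{p:\ p+h_0,\ldots,p+h_m\text{ are consecutive primes}\}.
$$

\begin{Thm}\label{t1}
For any $k,m\geq1$ there is an $H=\{0=h_0<\cdots<h_m\}$ such that every
$k$-coloring of $\P_H$ has infinitely many monochromatic solutions of
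$$p_1+p_2=p_3+1.$$
The same holds, with $H$ depending on the system, for any finite
partition regular system of homogeneous linear equations in the
numbers $p_j-1$. When $m=1$, the integers $h_1$ with this property form
an infinite sequence with bounded gaps.
\end{Thm}

In particular this covers the configurations conjectured by Li and
Pan. The set $H$ must depend on $k$. Indeed, if $q$ is a prime factor
of $h_1+1$, then no $p\in\P_H$ is $1$ modulo $q$, and the coloring by
residues modulo $q$ has no monochromatic solution of $p_1+p_2=p_3+1$.

Theorem \ref{t1} follows from a result on arbitrary systems of finite
complexity. Call $\psi_1,\ldots,\psi_t$ {\it admissible} if no prime
divides all values of their product.

\begin{Thm}\label{t2}
Let $m\geq1$, let $L_1,\ldots,L_t:\Z^d\to\Z$ be non-zero, pairwise
non-proportional linear forms, and let $c_1,\ldots,c_t$ be non-zero
integers. There is an integer $R$ with the following property.

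Fix $0<\eta<1$ and positive integers $a_1,\ldots,a_R$, and let $X$ be
sufficiently large. Let $\psi_1,\ldots,\psi_t:\Z^d\to\Z$ be admissible
affine forms with linear parts $L_1,\ldots,L_t$, and suppose that
$\xi\in\R^d$ satisfies $\eta X\leq\psi_j(\xi)\leq X$ for all $j$. Then
there are integers $0=h_0<\cdots<h_m$, and $X^{d-o(1)}$ points
$n\in\Z^d$ with $|n-\xi|_\infty\leq\eta X$, such that
$$
\psi_j(n)+c_jh_0,\ \ldots,\ \psi_j(n)+c_jh_m
$$
are consecutive primes for every $j$. The differences $h_i-h_{i-1}$
are sums of the $a_l$ over disjoint sets of indices. The result is
uniform in $\xi$ and in the constant terms $\psi_j(0)$.
\end{Thm}

Taking every $a_l=1$ gives $h_m\leq R$.

\begin{Cor}\label{c1}
For every $m$ there is an $R$ such that each sufficiently large odd
integer is a sum of three elements of $\P_H$, for some
$H=\{0=h_0<\cdots<h_m\}$ with $h_m\leq R$.
\end{Cor}

The method does not identify a particular $H$. Thus it does not reach
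the following consequence of Dickson's conjecture, to which the
congruence obstruction above does not apply.

\begin{Conj}
Every finite coloring of $\P_{\{0,2\}}$ has infinitely many
monochromatic solutions of $p_1+p_2=p_3-1$.
\end{Conj}

Theorem \ref{t2} is proved in Section 2 and the other statements in
Section 3. Maynard's sieve finds primes in any large admissible tuple,
but does not say where. Following an idea of \cite{MS,BST}, we turn
this into a pointwise lower bound for dense models. We keep a separate
model for each constellation, and then use the Graham--Rothschild
theorem to move $n$ until the constellations at the different forms
agree.

\section{Proof of Theorem \ref{t2}}

By adding new variables and their coordinate forms, we may assume that
$t\geq3$. Choose $v_1,\ldots,v_t\in\mathbb Q^d$ with $L_j(v_j)=c_j$,
and put $v_0=0$. We begin with the combinatorial step.

\begin{Lem}\label{ramsey}
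For every $K>m$ there is an $R_0=R_0(t,m,K)\geq K$ with the following
property. Given positive integers $a_1,\ldots,a_{R_0}$, put
$$
v(\omega)=\sum_{l=1}^{R_0}a_lv_{\omega_l},\qquad
V=\{v(\omega):\omega\in\{0,\ldots,t\}^{R_0}\},\qquad U_j=L_j(V).
$$
For each $j$, let $\F_j$ be a family of $(m+1)$-subsets of $U_j$ such
that every $K$-subset of $U_j$ contains a member of $\F_j$. Then there
are $v\in V$ and $0=h_0<\cdots<h_m$ such that
$$
\{L_j(v)+c_jh_i:\ 0\leq i\leq m\}\in\F_j\qquad(1\leq j\leq t),
$$
and the $h_i-h_{i-1}$ are sums of the $a_l$ over disjoint sets of
indices.
\end{Lem}

\begin{proof}
An $m$-parameter word is a word in the letters $0,\ldots,t$ and
variables $x_1,\ldots,x_m$, in which all variables occur and their
first occurrences are in order. The Graham--Rothschild theorem
\cite{GR} gives an $R_0$ with the following property. If the
$m$-parameter words of length $R_0$ are colored with $2^t$ colors, then
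there is a $(K-1)$-parameter word $\Omega$ of length $R_0$ such that
the substitutions $\Omega(\sigma)$ have the same color for all
$m$-parameter words $\sigma$ of length $K-1$.

For an $m$-parameter word $\omega$, let $v=v(\omega(0,\ldots,0))$, and
let $h_i$ be the sum of the $a_l$ over the positions occupied by
$x_1,\ldots,x_i$. Writing powers for repeated letters, we have
$$
L_j(v)+c_jh_i=L_j\big(v(\omega(j^i0^{m-i}))\big).
$$
Color $\omega$ by the set of those $j$ for which these $m+1$ numbers
form a member of $\F_j$, and take $\Omega$ as above.

Fix $j$. The numbers $u_i=L_j(v(\Omega(j^i0^{K-1-i})))$, $0\leq i<K$,
are distinct elements of $U_j$. So $\{u_{i_0},\ldots,u_{i_m}\}\in\F_j$
for some $i_0<\cdots<i_m$. For
$$
\sigma=j^{i_0}x_1^{i_1-i_0}\cdots x_m^{i_m-i_{m-1}}0^{K-1-i_m},
$$
the color of $\Omega(\sigma)$ contains $j$. Hence the common color is
$\{1,\ldots,t\}$, and any $\Omega(\sigma)$ supplies $v$ and the $h_i$.
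\end{proof}

We now fix the constants. Put $s=t-1$ and $\theta=4^{-t}/20$. We choose
$K>m$ and smooth compactly supported functions
$F_{\alpha,i}:[0,\infty)\to\R$, where $1\leq i\leq K$ and $\alpha$
runs over a finite set, such that
$\sum_i\sup\operatorname{supp}F_{\alpha,i}\leq\theta$ for each
$\alpha$, and
\begin{equation}\label{maynard}
\sum_{\alpha,\beta}\prod_{l=1}^K\int_0^\infty
F_{\alpha,l}'F_{\beta,l}'=1,\qquad \sum_{i=1}^KJ_i\geq m+1,
\end{equation}
where
$$
J_i=\sum_{\alpha,\beta}F_{\alpha,i}(0)F_{\beta,i}(0)
\prod_{l\neq i}\int_0^\infty F_{\alpha,l}'F_{\beta,l}'\geq0.
$$
To see that this is possible, recall from
\cite[Proposition 4.3]{Maynard} that the supremum of
$\sum_i\|\int F\,dx_i\|_2^2/\|F\|_2^2$, over functions supported on
the unit simplex in $\R^K$, tends to infinity with $K$. Shrinking the
simplex by the factor $\theta$ multiplies this ratio by $\theta$.
Approximate $F$ in $L^2$ by a finite sum of smooth products
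$\prod_if_{\alpha,i}(x_i)$, each supported in a box inside the smaller
simplex. Then put $F_{\alpha,i}(x)=\int_x^\infty f_{\alpha,i}$ and
normalize.

Take $R_0$ from Lemma \ref{ramsey}. Let $w_0$ exceed $t(t+1)^{R_0}$
and the absolute values of all coefficients of the $L_j$. Choose a
positive integer $Q$ such that every $Qv_j$ is an integer vector
divisible by all primes up to $w_0$, and set $R=QR_0$. Among any $Q$
integers, some non-empty subsum is divisible by $Q$. So we may replace
$a_1,\ldots,a_R$ by $R_0$ disjoint subsums divisible by $Q$. Define
$V$ and $U_j$ using these subsums.

From now on $X\to\infty$, and implied constants may depend on all the
fixed data. Put
$$
w=\log\log X,\qquad W=\prod_{p\leq w}p,\qquad
B=\frac{\phi(W)}W\log X,\qquad M=\lceil2X/W\rceil.
$$
Then $W\leq(\log X)^2$. Let $N$ be a prime in $[20M,40M]$, and regard
$[M]=\{1,\ldots,M\}$ as a subset of $\Z_N=\Z/N\Z$. Inner products and
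$L^1$ norms on $\Z_N$ are averages, and for real $f$ we put
$$
\|f\|_{U^s}^{2^s}=\E_{y\in\Z_N,\,h\in\Z_N^s}
\prod_{\omega\in\{0,1\}^s}f(y+\omega\cdot h).
$$

There is an $n_0\in\Z^d$ with $|n_0-\xi|_\infty\leq W$ and
\begin{equation}\label{coprime}
(\psi_j(n_0)+u,W)=1\qquad(1\leq j\leq t,\ u\in U_j).
\end{equation}
Indeed, for $p\leq w_0$ we have $U_j\subseteq p\Z$, so admissibility
gives a suitable residue modulo $p$. For $p>w_0$ there are fewer than
$p$ conditions, each excluding a proportion $1/p$ of the residues.
Write $\psi_j(n_0)=Wy_j+b_j$ with $0\leq b_j<W$. Then
$\eta M/3\leq y_j\leq2M/3$.

For $n\in\Z$ and $w\leq z\leq(\log X)^{O(1)}$, define
$$
\lambda_F(n)=\sum_{e\mid n}\mu(e)F\Big(\frac{\log e}{\log X}\Big),
\qquad
\rho_z(n)=\prod_{w<p\leq z}\frac p{p-1}\1_{p\nmid n}.
$$
By a {\it sieve product} we mean a function on $\Z$ of the form
$$
\pi(y)=B^\ell\prod_{l=1}^\ell
\lambda_{F_l}(Wy+b+u_l)\lambda_{G_l}(Wy+b+u_l),
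$$
possibly multiplied by $\rho_z(Wy+b+u_0)$. Here the $u_l$ are distinct
bounded integers with $(b+u_l,W)=1$. The $F_l,G_l$ are fixed smooth
functions, and the suprema of their supports have sum at most
$4\theta$. Put $c(\pi)=\prod_l\int_0^\infty F_l'G_l'$, and extend $c$
linearly to fixed linear combinations of sieve products.

\begin{Lem}\label{sieve}
Let $r\leq4^t$, let $\pi_1,\ldots,\pi_r$ be sieve products, and let
$\varphi_1,\ldots,\varphi_r$ be integral affine forms of finite
complexity with fixed linear parts. If $\Omega$ is a box with sides at
least $X^{1/2}$, then, uniformly in $\Omega$ and the constant terms,
$$
\E_{y\in\Omega}\prod_{j=1}^r\pi_j(\varphi_j(y))
=\prod_{j=1}^rc(\pi_j)+o(1).
$$
\end{Lem}

\begin{proof}
We follow the computations of \cite[Appendix D]{GT2} and
\cite[Lemma 4.1]{Polymath}. First we replace the average over $\Omega$
by the average over a full period.

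Expand the divisor sums. There are at most $X^{1/5}$ tuples of
divisors. Each imposes a condition of density at most $1/q$ modulo its
least common multiple $q\leq X^{1/5}$, and the sum of these densities
is $(\log X)^{O(1)}$. Sift the factors $\rho_z$ by the primes not
dividing $q$, using Bonferroni's inequalities at depths $\kappa-1$ and
$\kappa=\lfloor(\log\log X)^2\rfloor$. This introduces $X^{o(1)}$
terms with moduli $X^{o(1)}$. Relative to the density of the tuple,
the means of the two bounds differ by at most
$$
\frac1{\kappa!}\Big(\sum_{p\leq z}\frac rp\Big)^\kappa
\ll_A(\log X)^{-A}
$$
for every $A$. The boundary of $\Omega$ contributes
$O(X^{2/5-1/2+o(1)})$ in all. So the replacement costs $o(1)$.

Over a full period, different primes are independent. Extend each
cutoff $F$ to a smooth compactly supported function on $\R$, and write
$$
F(x)=\int\widehat F(\tau)\exp(-(1+i\tau)x)\,d\tau,
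$$
where $\widehat F$ decreases rapidly. Let $l$ index all the pairs
$(F_l,G_l)$ occurring in $\pi_1,\ldots,\pi_r$, with Fourier variables
$\tau_l,\tau_l'$. Put $\sigma_l=(1+i\tau_l)/\log X$ and
$\sigma_l'=(1+i\tau_l')/\log X$.

No prime $p\leq w$ divides an argument $W\varphi_j(y)+b+u$. A prime
$p>w$ divides any one argument with probability $1/p$, and any two
with probability at most $p^{-2}$. Since the local factor of $\rho_z$
has mean $1$, the Euler factor at $p>w$ is
$$
(1+O(p^{-2}))\prod_l
\frac{(1-p^{-1-\sigma_l})(1-p^{-1-\sigma_l'})}
{1-p^{-1-\sigma_l-\sigma_l'}}.
$$
The Euler product converges absolutely and is $(\log X)^{O(1)}$. So we
may restrict all Fourier variables to $|\tau|\leq\sqrt{\log X}$. In
this range,
$$
\prod_{p>w}(1-p^{-1-\sigma})^{-1}=(1+o(1))\frac{\phi(W)}{W\sigma}
$$
for $\sigma=\sigma_l$, $\sigma_l'$ and $\sigma_l+\sigma_l'$. The powers
of $B$ cancel, and up to $o(1)$ we obtain
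$$
\prod_l\iint\widehat F_l(\tau)\widehat G_l(\tau')
\frac{(1+i\tau)(1+i\tau')}{2+i\tau+i\tau'}\,d\tau\,d\tau'
=\prod_l\int_0^\infty F_l'G_l'.\qedhere
$$
\end{proof}

Call $\nu:\Z_N\to[0,\infty)$ {\it pseudorandom} if
$\E_y\prod_j\nu(\varphi_j(y))=1+o(1)$ for all systems as in Lemma
\ref{sieve}, where the variables now run over $\Z_N$. This implies
$\|\nu-1\|_{U^{2s}}=o(1)$.

If $\pi$ is a linear combination of sieve products and is non-negative
on $\Z$, let $\widetilde\pi$ equal $\pi$ on $[M]$ and $c(\pi)$ on the
rest of $\Z_N$. For such functions,
\begin{equation}\label{cyclic}
\E_y\prod_{j=1}^r\widetilde\pi_j(\varphi_j(y))
=\prod_{j=1}^rc(\pi_j)+o(1).
\end{equation}
To see this, cut the range of $y$ into boxes with sides about
$\epsilon N$. Outside a proportion $O(\epsilon)$ of the boxes, no
$\varphi_j$ crosses a point congruent to $0$ or $M$ modulo $N$, and
Lemma \ref{sieve} gives the stated average. On the other boxes the same
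lemma gives the bound $O(1)$. Now let $\epsilon\to0$.

In particular, $\|\widetilde\pi-c(\pi)\|_{U^s}=o(1)$, and
$\widetilde\pi/c(\pi)$ is pseudorandom when $c(\pi)>0$.

For a $K$-subset $T=\{u_1<\cdots<u_K\}$ of $U_j$, define Maynard's
weight
$$
\nu_{j,T}(y)=B^K\Big(\sum_\alpha\prod_{i=1}^K
\lambda_{F_{\alpha,i}}(Wy+b_j+u_i)\Big)^2.
$$
By \eqref{coprime} and \eqref{maynard}, it is a combination of sieve
products with $c(\nu_{j,T})=1$. The divisor bound gives
$\nu_{j,T}\leq X^{o(1)}$ on $[M]$.

The next two lemmas are quoted.

\begin{Lem}[Dodos--Kanellopoulos
{\cite[Corollary 4.4, Theorem 5.1]{DK}}]\label{dk}
Suppose that $\nu:\Z_N\to[0,\infty)$ and $\|\nu-1\|_{U^{2s}}=o(1)$.

{\rm(i)} If $0\leq f\leq\nu$, there is a $g:\Z_N\to[0,1]$ with
$\|f-g\|_{U^s}=o(1)$.

{\rm(ii)} Fix $\delta>0$. If $f$ is supported on $[M]$, $|f|\leq\nu$
and $\|f\|_{U^s}\geq\delta$, then
$$
|\E_{y\in[M]}f(y)\Xi(y)|\gg_{s,\delta}1
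$$
for some $(s-1)$-step nilsequence $\Xi(y)=F(g^yx)$. Its nilmanifold
$G/\Gamma$, with $G$ connected and simply connected, belongs to a
finite list depending only on $s$ and $\delta$, and $F$ has Lipschitz
norm $O_{s,\delta}(1)$.
\end{Lem}

Part (ii) rests on the inverse theorem of \cite{GTZ}.

\begin{Lem}[Shao--Ter\"av\"ainen {\cite[Theorem 1.3]{ST}}]\label{st}
Given $A,\Delta\geq2$, there is a constant $C$ such that, with
$z=(\log x)^C$ and $W'=\prod_{p\leq z}p$,
$$
\sum_{q\leq x^{1/5}}\max_{(c,q)=1}\sup_\Xi
\Big|\sum_{\substack{n\leq x\\ n\equiv c\ (q)}}
\Big(\Lambda(n)-\frac{qW'}{\phi(qW')}\1_{(n,W')=1}\Big)\Xi(n)\Big|
\ll\frac x{(\log x)^A}.
$$
Here $\Xi$ runs over polynomial nilsequences of degree at most $s$ and
Lipschitz norm at most $1$, on nilmanifolds of dimension at most
$\Delta$ with a $(\log x)$-rational Mal'cev basis.
\end{Lem}

Necessarily $C\geq A$. Indeed, take $q=1$ and
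$\Xi(n)=\exp(2\pi in/p)/10$ with a prime $z<p\leq2z$. The sum involving
$\Lambda$ has size $\asymp x/p$ by the Siegel--Walfisz theorem, while
the other sum is $o(x/p)$ by the fundamental lemma of the sieve.

\begin{Lem}\label{uniform}
Let $T=\{u_1<\cdots<u_K\}\subseteq U_j$ and $1\leq i\leq K$. Put
$P(y)=\nu_{j,T}(y)\1_\P(Wy+b_j+u_i)$. Then
$$
\|(P-J_i)\1_{[M]}\|_{U^s}=o(1).
$$
\end{Lem}

\begin{proof}
Fix $\delta>0$, and let $\Delta$ bound the dimensions of the
nilmanifolds in Lemma \ref{dk}(ii). Choose $A$ large in terms of $K$,
and take $z,W'$ from Lemma \ref{st} with $x=WM+b_j+u_i$. Write
$n=Wy+b_j+u_i$, and set
$$
\gamma(y)=B^{K-1}\Big(\sum_\alpha F_{\alpha,i}(0)\prod_{l\neq i}
\lambda_{F_{\alpha,l}}(Wy+b_j+u_l)\Big)^2,
\qquad \pi(y)=\gamma(y)\rho_z(n).
$$
Then $c(\pi)=J_i$, so $\|(\pi-J_i)\1_{[M]}\|_{U^s}=o(1)$.

The function $(P-\pi)\1_{[M]}$ is dominated by
$\widetilde\nu_{j,T}+\widetilde\pi$, which is $1+J_i$ times a
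pseudorandom function. We shall show that
\begin{equation}\label{orth}
\sum_{y\leq M}(P(y)-\pi(y))\Xi(y)=o(M)
\end{equation}
uniformly over the nilsequences in Lemma \ref{dk}(ii). The required
norm is then at most $(1+J_i)\delta+o(1)$, and $\delta$ is arbitrary.

For $n>X^\theta$ we have $P(y)=B\gamma(y)\1_\P(n)$. We may replace this
by $\frac{\phi(W)}W\gamma(y)\Lambda(n)$ at a total cost $o(M)$. Indeed,
for small fixed $\epsilon>0$, the integers $n\leq X^{1-\epsilon}$ and
the proper prime powers contribute $X^{1-\epsilon+o(1)}$. At the other
primes the two expressions differ by $O(\epsilon\nu_{j,T}(y))$.

Now expand $\gamma$, with divisors $e_l,e_l'$ for $l\neq i$. A term
vanishes unless the numbers $[e_l,e_l']$ are squarefree, pairwise
coprime and coprime to $W$. In that case it restricts $n$ to one class
modulo $q=We$, where $e=\prod_{l\neq i}[e_l,e_l']\leq X^{2\theta}$.
The class is reduced, by \eqref{coprime} and because
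$0<|u_l-u_i|<w$. Each $e$ occurs at most $\tau(e)^{O_K(1)}$ times for
each pair $\alpha,\beta$, with coefficient $O(B^{K-1})$. Here $\tau$ is
the divisor function.

As $G$ is connected and simply connected, real powers of $g$ are
defined. Hence $\Xi((n-b_j-u_i)/W)$ extends to a polynomial nilsequence
in $n$ on the same nilmanifold. Apply Lemma \ref{st} to it. The factor
$\tau(e)^{O_K(1)}$ is removed by Cauchy--Schwarz and the trivial bound
$O(x\log x/q)$ for each inner sum. Thus, with total error
$O(X(\log X)^{O_K(1)-A/2})$, we may replace $\Lambda(n)$ in each term by
$qW'\1_{(n,W')=1}/\phi(qW')$. Moreover,
$$
\frac{qW'}{\phi(qW')}
=\frac{W'}{\phi(W')}\Big(1+O\Big(\frac{\log X}z\Big)\Big),
$$
and $z\geq(\log x)^A$. Both errors total $o(M)$ when $A$ is large.
Finally, on the integers coprime to $W$ we have
$$
\frac{\phi(W)}W\frac{W'}{\phi(W')}\1_{(n,W')=1}=\rho_z(n).
$$
Recombining the terms of $\gamma$ gives \eqref{orth}.
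\end{proof}

The next lemma produces dense models whose sum is bounded below at
every point. The use of duality goes back to Gowers \cite{Gowers} and
Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}. The use of closure
under products follows Zhao \cite{Zhao}.

\begin{Lem}\label{model}
Fix $r$ and $Z\geq1$. Suppose that $\nu/Z$ is pseudorandom, that
$0\leq f_1,\ldots,f_r\leq\nu$, and that
$$
f_1+\cdots+f_r\geq1+E_1+E_2,
$$
where $\|E_1\|_{U^s}=o(1)$, $\|E_1\|_1=O(1)$ and $\|E_2\|_1=o(1)$. Then
there are $g_1,\ldots,g_r:\Z_N\to[0,Z]$ such that
$$
g_1+\cdots+g_r\geq1,\qquad \|f_a-g_a\|_{U^s}=o(1)\quad(1\leq a\leq r).
$$
\end{Lem}

\begin{proof}
Lemma \ref{dk}(i) gives $f_a':\Z_N\to[0,Z]$ with
$\|f_a-f_a'\|_{U^s}=o(1)$. Let $\D$ be the convex hull of the functions
$$
D(y)=\E_{h\in\Z_N^s}\prod_{\omega\in\{0,1\}^s\setminus\{0\}}
G_\omega(y+\omega\cdot h),\qquad G_\omega:\Z_N\to[-1,1].
$$
This set is compact and symmetric, and it contains $1$. It is closed
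under products, since the product of two such functions equals
$$
\E_{h'}\E_h\prod_{\omega\neq0}G_\omega(y+\omega\cdot h)
G_\omega'(y+\omega\cdot h+\omega\cdot h').
$$
The Gowers--Cauchy--Schwarz inequality gives
$|\langle f,D\rangle|\leq\|f\|_{U^s}$ for $D\in\D$. Conversely, if
$|f|\leq Z$, then
$\|f\|_{U^s}^{2^s}\leq Z^{2^s-1}\max_{D\in\D}\langle f,D\rangle$.

Let $g$ run over the compact convex set of tuples of functions
$g_a:\Z_N\to[0,Z]$ with $\sum_ag_a\geq1$. By the minimax theorem, it
suffices to show that
\begin{equation}\label{minimax}
\min_g\sum_a\langle g_a-f_a',D_a\rangle\leq o(1)
\end{equation}
uniformly in $D_1,\ldots,D_r\in\D$.

Put $\Phi=\max(0,\min_aD_a)$. At a point where every $D_a\geq0$, take
$g_a=1$ for one index minimizing $D_a$, and $g_a=0$ for the others. At
every other point take $g_a=Z\1_{D_a<0}$. In both cases,
$$
\sum_a(g_a-f_a')D_a\leq\Phi\Big(1-\sum_af_a'\Big).
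$$
Since $0\leq\Phi\leq1$, the left side of \eqref{minimax} is at most
$$
\Big\langle\sum_a(f_a-f_a')-E_1,\ \Phi\Big\rangle+\|E_2\|_1.
$$
The first function in this inner product has $U^s$ norm $o(1)$ and
$L^1$ norm $O(1)$. By the Weierstrass theorem, $\Phi$ is uniformly
within $\epsilon$ of a polynomial in $D_1,\ldots,D_r$ that depends only
on $r$ and $\epsilon$. Its monomials lie in $\D$. So the inner product
is $O(\epsilon)+o(1)$, which proves \eqref{minimax}.
\end{proof}

From now on let $\varphi_j(y)=L_j(y)+y_j$. Take
$Y=\lfloor\delta_0N\rfloor$, where the fixed number $\delta_0>0$ is so
small that $WY\leq\eta X/2$ and $\varphi_j(y)\in[M]$ whenever
$|y|_\infty\leq Y$. Using least absolute residues, define on $\Z_N^d$
$$
\chi(y)=\prod_{l=1}^d\max(0,1-|y^{(l)}|/Y),
\qquad y=(y^{(1)},\ldots,y^{(d)}).
$$
Then $\E\chi\gg1$. The Fourier coefficients of $\chi$ are non-negative
and have sum $\chi(0)=1$. We need the following form of the generalized
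von Neumann theorem of \cite{GT1,GT2}.

\begin{Lem}\label{count}
Suppose that $\nu$ is pseudorandom, $|f_j|\ll\nu$ for all $j$, and
$\|f_j\|_{U^s}=o(1)$ for some $j$. Then
$$
\E_{y\in\Z_N^d}\chi(y)\prod_{j=1}^tf_j(\varphi_j(y))=o(1).
$$
\end{Lem}

\begin{proof}
We may assume that $|f_j|\leq\nu$, that $\|f_1\|_{U^s}=o(1)$, and that
$\chi$ is replaced by a character. By finite complexity there are
$r_j\in\Z^d$ with $L_j(r_j)=0$ and $L_i(r_j)\neq0$ for $i\neq j$.
Substitute $y+\sum_jx_jr_j$ for $y$, fix $y$, and average over
$x\in\Z_N^t$.

The $j$th factor becomes a function $F_j(x)$ independent of $x_j$, and
its majorant becomes a function $V_j(x)$ of the same kind. The
character is a product of functions of single variables. We absorb
these into $F_2$ and $F_3$.

For $I\subseteq\{2,\ldots,t\}$, take two copies of each $x_l$ with
$l\in I$, and let $x^\omega$ select between them. With $\mathcal C$
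denoting complex conjugation, put
$$
Q_I=\E\prod_{j\notin I}\prod_{\omega\in\{0,1\}^I}
\mathcal C^{|\omega|}F_j(x^\omega)
\prod_{j\in I}\prod_{\omega\in\{0,1\}^{I\setminus\{j\}}}V_j(x^\omega).
$$
For $l\notin I\cup\{1\}$, Cauchy--Schwarz gives
$$
|Q_I|^2\leq Q_{I\cup\{l\}}\,
\E\prod_{\omega\in\{0,1\}^I}V_l(x^\omega)=(1+o(1))Q_{I\cup\{l\}}.
$$
For $I=\{2,\ldots,t\}$ we have
$Q_I=\E\,\Theta\prod_\omega F_1(x^\omega)$, where $\Theta$ is the
average over $x_1$ of the product of the weights. Replacing $\Theta$ by
$1$ gives $\|f_1\|_{U^s}^{2^s}$. The square of the resulting error is
at most
$$
\E\prod_\omega V_1(x^\omega)\cdot
\E\,(\Theta-1)^2\prod_\omega V_1(x^\omega)=o(1).
$$
Pseudorandomness applies in these steps, because each average involves
at most $t2^{t-1}$ forms, and distinct forms involve distinct sets of
variables. Hence $Q_\emptyset=o(1)$, uniformly in $y$.
\end{proof}

We can now finish the proof. Put
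$$
\nu=\sum_{j=1}^t\sum_{\substack{T\subseteq U_j\\|T|=K}}
\widetilde\nu_{j,T},
$$
and let $Z$ be the number of terms. By \eqref{cyclic}, $\nu/Z$ is
pseudorandom. For an $(m+1)$-subset $S$ of $U_j$, let
$$
A_{j,S}=\{y\in[M]:\ Wy+b_j+S\text{ is a set of consecutive primes}\}.
$$
Define $f_{j,S}=\nu\1_{A_{j,S}}$ on $[M]$, and $f_{j,S}=\nu=Z$ on the
rest of $\Z_N$.

Fix $j$ and $T=\{u_1<\cdots<u_K\}\subseteq U_j$. Let $\mathcal B$ be
the set of $y\in[M]$ for which $Wy+b_j+u$ is prime for some integer
$u\in[u_1,u_K]\setminus T$. We claim that
\begin{equation}\label{bad}
\|\nu_{j,T}\1_{\mathcal B}\|_1=o(1).
\end{equation}
There are $O(1)$ choices of $u$, and only those with $(b_j+u,W)=1$
matter. Take a smooth $G$ supported on $[0,\theta]$ with $G(0)=1$. Then
$\1_\P(n)\leq\lambda_G(n)^2$ for $n>X^\theta$. By Lemma \ref{sieve},
the average of $\nu_{j,T}(y)\lambda_G(Wy+b_j+u)^2$ is $O(1/B)$. The
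values $n\leq X^\theta$ are negligible, so \eqref{bad} follows.

If $y\in[M]\setminus\mathcal B$ and $Wy+b_j+T$ contains $r$ primes,
then $y\in A_{j,S}$ for at least $r-m$ sets $S\subseteq T$. Hence, on
$[M]$,
\begin{equation}\label{lower}
\sum_{S\subseteq T}f_{j,S}(y)\geq\nu_{j,T}(y)
\Big(\sum_{i=1}^K\1_\P(Wy+b_j+u_i)-m-K\1_{\mathcal B}(y)\Big).
\end{equation}
By \eqref{maynard}, it follows that
$\sum_{S\subseteq T}f_{j,S}\geq1+E_1+E_2$ on all of $\Z_N$, where
$E_2=-K\nu_{j,T}\1_{\mathcal B}$ and
$$
E_1(y)=\1_{[M]}(y)\Big(\sum_{i=1}^K
\big(\nu_{j,T}(y)\1_\P(Wy+b_j+u_i)-J_i\big)-m(\nu_{j,T}(y)-1)\Big).
$$
Lemma \ref{uniform}, \eqref{cyclic} and \eqref{bad} verify the
hypotheses of Lemma \ref{model}. We obtain functions
$g_{j,T,S}:\Z_N\to[0,Z]$ with
$$
\sum_{S\subseteq T}g_{j,T,S}\geq1,\qquad
\|f_{j,S}-g_{j,T,S}\|_{U^s}=o(1).
$$

Let $g_{j,S}$ be the average of $g_{j,T,S}$ over the $K$-sets $T$ with
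$S\subseteq T\subseteq U_j$. Such sets exist, since $|U_j|>R_0\geq K$.
We still have $\|f_{j,S}-g_{j,S}\|_{U^s}=o(1)$. For every
$y\in\Z_N^d$, the families
$$
\F_j(y)=\{S:\ g_{j,S}(\varphi_j(y))\geq2^{-K}/Z\}
$$
satisfy the hypothesis of Lemma \ref{ramsey}. That lemma therefore
supplies $v,h_0,\ldots,h_m$ for each $y$. There are only $O(1)$
possible choices. So for one choice, with
$S_j=\{L_j(v)+c_jh_i:0\leq i\leq m\}$, we have
$$
\E_y\chi(y)\prod_{j=1}^tg_{j,S_j}(\varphi_j(y))\gg1.
$$

Replace the $g_{j,S_j}$ by the $f_{j,S_j}$ one at a time. Lemma
\ref{count}, with the pseudorandom majorant $(1+\nu/Z)/2$, shows that
the average remains $\gg1$. Since $f_{j,S_j}\leq X^{o(1)}$, there are
$X^{d-o(1)}$ points $y\in\Z^d$ with $|y|_\infty\leq Y$ and
$\varphi_j(y)\in A_{j,S_j}$ for all $j$.

For each such point put $n=n_0+v+Wy$. Then $n\in\Z^d$,
$|n-\xi|_\infty\leq\eta X$, and
$$
\{\psi_j(n)+c_jh_i:\ 0\leq i\leq m\}=W\varphi_j(y)+b_j+S_j
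$$
is a set of consecutive primes for every $j$. Theorem \ref{t2} follows.
\qed

\section{Proofs of Theorem \ref{t1} and Corollary \ref{c1}}

Fix a partition regular system, for instance $x_1+x_2=x_3$. Deuber's
theorem \cite{Deuber} gives positive integers $d,b,c$ with the
following property. Whenever $n\in\Z^d$ makes all the forms
\begin{equation}\label{deuber}
cn_i+\sum_{l>i}\lambda_ln_l\qquad
(1\leq i\leq d,\ \lambda_l\in\Z,\ |\lambda_l|\leq b)
\end{equation}
positive, every $k$-coloring of the set of their values contains a
monochromatic solution of the system.

List these forms as $L_1,\ldots,L_t$. They are pairwise
non-proportional, because each has first non-zero coefficient $c$. The
forms $\psi_j=L_j+1$ are admissible, as $\psi_j(0)=1$. Choose
$\xi_0\in\R^d$ with small, rapidly decreasing positive coordinates, so
that $0<L_j(\xi_0)<1/2$ for all $j$. Apply Theorem \ref{t2} with
$c_j=1$, $\xi=X\xi_0$, a sufficiently small $\eta$, and any
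$a_1,\ldots,a_R$.

For each large $X$ we get $H$ and $n$ such that $L_j(n)\gg X$ and
$L_j(n)+1\in\P_H$ for all $j$. Only finitely many $H$ can occur, so one
of them occurs for arbitrarily large $X$. Given a $k$-coloring of this
$\P_H$, give $L_j(n)$ the color of $L_j(n)+1$. Deuber's theorem then
yields arbitrarily large monochromatic solutions.

When $m=1$, we have shown that any $R$ positive integers have a subsum
$h_1$ with the required property. Suppose that arbitrarily long
intervals contained no such $h_1$. Choose $a_1,a_2,\ldots$ in turn, with
$a_l$ at the start of such an interval of length greater than
$a_1+\cdots+a_{l-1}$. Then no subsum has the property, a contradiction.
This proves Theorem \ref{t1}.

For Corollary \ref{c1}, let $X$ be a large odd integer. The forms
$n_1$, $n_2$, $X-n_1-n_2$ are admissible. Apply Theorem \ref{t2} with
$\xi=(X/3,X/3)$, $\eta=1/3$, and all $c_j$ and $a_l$ equal to $1$. \qed

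\begin{Rem}
If all primes are colored with $k$ colors, one can make whole
constellations monochromatic, at the price of dropping the word
``consecutive''. Require $\sum_iJ_i\geq km+1$ in \eqref{maynard}, and
let $A_{j,S}$ consist of those $y$ for which $Wy+b_j+S$ is a
monochromatic set of primes. Any $r$ primes contain at least $r-km$
monochromatic $(m+1)$-subsets. So \eqref{lower} holds with $km$ in
place of $m$, and the rest of Section 2 is unchanged. Applying the
result to the forms \eqref{deuber}, we find $0=h_0<\cdots<h_m$, bounded
in terms of $k$ and $m$, and infinitely many solutions of
$p_1+p_2=p_3+1$ for which all the numbers $p_j+h_i$ are primes of one
color.
\end{Rem}

\end{document}
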